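# A half-page proof of the normal form theorem for Łukasiewicz logic with real scalars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Nola and Leuştean proved that every continuous piecewise linear function $[0,1]^n\to[0,1]$ is defined by a formula of Łukasiewicz logic with real scalars. We write down such a formula and verify it in half a page. The proof cites no theorem and uses no polyhedral decomposition, truncated affine functions or recursion. Separately, we give a direct proof of their equivalence between Riesz MV-algebras and unital Riesz spaces, without Mundici's theorem.

## 1. Introduction

### The theorem

Formulas of the logic $\mathbb R\mathcal L$ are built from variables $v_1,v_2,\dots$ by the connectives $\neg$, $\to$ and $\nabla_r$ for $r\in[0,1]$. On $[0,1]$ these are interpreted as $1-x$, $\min(1,1-x+y)$ and $1-r(1-x)$. A formula $\varphi$ in $v_1,\dots,v_n$ thus defines a function $\widetilde\varphi:[0,1]^n\to[0,1]$. We use the usual abbreviations.

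| Abbreviation | Definition | Value |
|---|---|---|
| $\varphi\oplus\psi$ | $\neg\varphi\to\psi$ | $\min(1,x+y)$ |
| $\varphi\ominus\psi$ | $\neg(\varphi\to\psi)$ | $\max(0,x-y)$ |
| $\varphi\vee\psi$ | $(\varphi\to\psi)\to\psi$ | $\max(x,y)$ |
| $\varphi\wedge\psi$ | $\neg(\neg\varphi\vee\neg\psi)$ | $\min(x,y)$ |
| $\Delta_r\varphi$ | $\neg\nabla_r\neg\varphi$ | $rx$ |
| $N\cdot\varphi$ | $\varphi\oplus\dots\oplus\varphi$ ($N$ terms) | $\min(1,Nx)$ |
| $v_0$ | $v_1\to v_1$ | $1$ |

The main theorem of [4] is the following analogue of McNaughton's theorem [9] for real coefficients.

**Theorem 1** ([4, Theorem 7.7]). *Let $n\ge1$ and let $f:[0,1]^n\to[0,1]$ be continuous. Suppose there are real affine functions $q_1,\dots,q_k$ such that, at each point, $f$ agrees with at least one $q_i$. Then $f=\widetilde\varphi$ for some formula $\varphi$ of $\mathbb R\mathcal L$ in $v_1,\dots,v_n$.*

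### Earlier proofs

Put $\varrho(t)=\min(1,\max(0,t))$. The proof in [4] has two parts.

**(a) A max–min representation of $f$.** This classical result [2, 11] is quoted without proof. The proof in the arXiv version of [11] cuts the domain into regions by the hyperplanes $q_i=q_j$, defines a metric on the regions, inducts on distance, and ends with a density argument. The induction can be replaced by an argument on a segment joining two regions; compare [3, §9.1].

**(b) A formula for each truncated affine function $\varrho\circ q$.** This uses the identity
$$\varrho(g+h)=(\varrho(g)\oplus h)\ominus\neg\varrho(g+1)\qquad(0\le h\le1),$$
which goes back to Rose and Rosser [14], and an induction with several cases [4, Lemma 7.5 and Proposition 7.6]. This recursion is still used for real coefficients in [15, §6.3].

Preto and Finger [12, §5.2], [13] have a better method for (b), for rational coefficients and representation modulo satisfiability. They split the coefficients of each piece by sign, divide by a large integer, and multiply back. They then combine the truncated pieces by a max–min representation over polyhedral regions. Transferred to $\mathbb R\mathcal L$, this is the simplest route to Theorem 1 that I can assemble from the literature, and I take it as the benchmark.

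The short proof of the integer theorem by Dubuc and Poveda [5] does not give a shorter route. It quotes (b), a polyhedral decomposition and a theorem on ideals of term functions, and then applies a Chinese remainder theorem.

### What is new

The theorems are known, and the contribution is their proofs. The proof of Theorem 1 simplifies both parts of the benchmark.

1. **There are no regions.** The max–min identity follows in one paragraph, by considering the first time each $q_i$ meets $f$ along a segment. We never show that $f$ is affine on any cell, or even on any interval. No generic points, slopes or density arguments occur.
2. **There are no truncated pieces.** We add one common affine function to all the pieces and shrink them by one common factor. Each piece then becomes a weighted sum that is directly a formula. The transformation is undone once, at the end. This removes step (b), including the distinction between signs.

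The shape of the max–min expression and the restriction to a segment are classical. The idea of dividing and multiplying back appears in [12], and rescaling is also used in [8].

Section 2 is the entire proof of Theorem 1. Section 3 is independent of it and treats the other principal result of [4], the categorical equivalence.

## 2. Proof of Theorem 1

Write $q_i(x)=\sum_{j=0}^n c_{ij}x_j$, where $x_0=1$. Choose a positive integer $M\ge\max_{i,j}|c_{ij}|$ and put $N=2M(n+1)$. For $a\in[0,1]^n$ let
$$S(a)=\{\,i: q_i(a)\ge f(a)\,\}.$$
These sets form a finite family $\mathcal S$ of nonempty subsets of $\{1,\dots,k\}$. Define
$$\alpha_i=\bigoplus_{j=0}^n\Delta_{(M+c_{ij})/N}\,v_j,\qquad \beta=\bigoplus_{j=0}^n\Delta_{M/N}\,v_j,$$
$$\boxed{\ \varphi=N\cdot\Big(\Big(\bigvee_{S\in\mathcal S}\ \bigwedge_{i\in S}\alpha_i\Big)\ominus\beta\Big).\ }$$

**Step 1: $f=\max_{S\in\mathcal S}\min_{i\in S}q_i$.**

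Fix $a$ and put $g=\min_{i\in S(a)}q_i$. Then $g$ is concave and $g(a)=f(a)$, so it suffices to prove $g\le f$. Restrict all functions to any segment in the cube, parametrized affinely by $t\in[0,1]$ with $a$ at $t=0$. The set
$$U=\{\,t: f(t)<g(t)\,\}$$
is open in $[0,1]$ and omits $0$, so it has no least element.

For each $q_i$ that meets $f$ on the segment, let $t_i$ be the first time it does so; this exists by continuity. Suppose $t\in U$, and choose $i$ with $q_i(t)=f(t)<g(t)$. Then $i\notin S(a)$, so also $q_i(0)<f(0)=g(0)$. By concavity, $q_i<g$ on all of $[0,t]$. As $t_i\le t$, we get $f(t_i)=q_i(t_i)<g(t_i)$, that is, $t_i\in U$.

Thus every $t\in U$ satisfies $t\ge t_i$ for some $t_i\in U$. There are finitely many $t_i$, so a nonempty $U$ would have a least element. Hence $U$ is empty, and $g\le f$.

**Step 2: $\widetilde\varphi=f$.**

All scalars in $\alpha_i$ and $\beta$ lie in $[0,\frac1{n+1}]$, so the sums defining them are ordinary sums. Therefore $\widetilde\alpha_i=\widetilde\beta+q_i/N$. By Step 1,
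$$\max_{S\in\mathcal S}\min_{i\in S}\widetilde\alpha_i=\widetilde\beta+f/N.$$
Since $0\le f\le1$, applying $\ominus\,\beta$ gives $f/N$, and the $N$-fold sum gives $f$. ∎

**Example.** For $f(x)=\min(2x,\,2-2x)$, take $M=2$ and $N=8$. The formula evaluates to
$$8\Big(\min\big(\tfrac14+\tfrac x2,\ \tfrac12\big)-\big(\tfrac14+\tfrac x4\big)\Big)=f(x).$$

**Remark.** If the $c_{ij}$ are rational, then so are all scalars in $\varphi$. Multiplication by $p/m\in[0,1]$ is division by $m$ followed by a $p$-fold sum. So the same proof gives the normal form theorem for rational Łukasiewicz logic [1, 6], without using McNaughton's theorem.

## 3. The equivalence with Riesz spaces

An *MV-algebra* is a commutative monoid $(R,\oplus,0)$ with a unary operation satisfying
$$x^{**}=x,\qquad 0^*\oplus x=0^*,\qquad (x^*\oplus y)^*\oplus y=(y^*\oplus x)^*\oplus x.$$
Put $e=0^*$ and $x\ominus y=(x^*\oplus y)^*$. A *Riesz MV-algebra* also has operations $x\mapsto rx$, for $r\in[0,1]$, such that
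$$r(x\ominus y)=rx\ominus ry,\qquad (r\ominus s)x=rx\ominus sx,\qquad r(sx)=(rs)x,\qquad 1x=x.$$
Homomorphisms preserve all these operations.

A *unital Riesz space* $(V,u)$ is a real vector lattice with an element $u\ge0$ such that every vector lies below some multiple of $u$. Morphisms are unit-preserving linear lattice homomorphisms.

The interval $[0,u]$ is a Riesz MV-algebra $\Gamma(V,u)$ under $x\oplus y=(x+y)\wedge u$, $x^*=u-x$ and the given scalars. Indeed, the axioms follow at once from
$$(x\oplus y)\oplus z=(x+y+z)\wedge u,\qquad x\ominus y=(x-y)\vee0,\qquad (x\ominus y)\oplus y=x\vee y.$$
Restriction of morphisms makes $\Gamma$ a functor.

**Theorem 2** ([4, Theorem 4.2]). *The functor $\Gamma$ is an equivalence from unital Riesz spaces to Riesz MV-algebras.*

The proof in [4] obtains the underlying group from Mundici's equivalence [10] and extends the scalars by Riesz decomposition. One can instead start from the representation of convex effect algebras by Gudder and Pulmannová [7], from which I take the general plan of enlarging the interval to a cone.

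We use neither theorem. We realize the cone as a set of germs at $0$, where addition never truncates. Its operations are then defined pointwise and inherit their laws from $R$.

### Preliminaries

We need only the first facts about MV-algebras [3, §1.1]. The relation $x\le y$ defined by $x\ominus y=0$ is a lattice order with bounds $0$ and $e$. The operation $\oplus$ is monotone, $^*$ reverses order, and $x\vee y=(x\ominus y)\oplus y$. Consequently
$$(x\oplus y)\ominus y=(x^*\vee y)^*=x\wedge y^*.$$

Call a sum $x\oplus y$ *exact* if $x\le y^*$. In $\Gamma(V,u)$ this means $x\oplus y=x+y$. The preceding identities, together with $z\ominus y\le y^*$, show that
$$z\text{ is the exact sum }x\oplus y\iff y\le z\ \text{ and }\ z\ominus y=x.$$
So any map that preserves $\ominus$ preserves $0$, order and exact sums. By the axioms, this applies to $x\mapsto rx$ and to $r\mapsto rx$. In particular, for $r+s\le1$,
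$$(r+s)x=rx\oplus sx,\quad\text{and this sum is exact.}\tag{1}$$
Also, for $r+s\le 1$,
$$x\le re,\ \ y\le se\quad\Longrightarrow\quad x\oplus y\text{ is exact and }x\oplus y\le(r+s)e,\tag{2}$$
because $x\le re\le(se)^*\le y^*$ by (1).

### Proof of Theorem 2

**The space.** Let $R$ be a Riesz MV-algebra. A *ray* is a map $a:[0,\varepsilon]\to R$, for some $\varepsilon>0$, such that $a(rt)=r\,a(t)$ for all $r\in[0,1]$ and $t\in[0,\varepsilon]$. Identify rays that agree near $0$, and let $C$ be the set of these germs.

Every ray satisfies $a(t)=(t/\varepsilon)a(\varepsilon)\le(t/\varepsilon)e$. By (2), for any two rays the sum $a(t)\oplus b(t)$ is exact when $t$ is small. Hence the following formulas define germs of rays:
$$(a+b)(t)=a(t)\oplus b(t),\qquad (a\ominus b)(t)=a(t)\ominus b(t),\qquad(\lambda a)(t)=a(\lambda t)\quad(\lambda\ge0).$$

Addition makes $C$ a commutative monoid. It is cancellative because $(a+b)\ominus b=a$, and $a+b=0$ forces $a=b=0$ by monotonicity. The law $(\lambda+\mu)a=\lambda a+\mu a$ is (1) applied to $a(\varepsilon)$. The laws $\lambda(a+b)=\lambda a+\lambda b$, $\lambda(\mu a)=(\lambda\mu)a$ and $1a=a$ are immediate. So the group of formal differences $V=C-C$ is an ordered real vector space with positive cone $C$.

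**The lattice.** For $a,b\in C$, we have $a\le b$ in $V$ if and only if $a(t)\le b(t)$ for all small $t$. One direction is monotonicity of $\oplus$. For the other, the pointwise inequality gives $b=(b\ominus a)+a$.

Hence the pointwise join $(a\ominus b)+b$ is the supremum of $a$ and $b$ in $V$. In particular,
$$a\ominus b=(a-b)\vee0.\tag{3}$$
Any two vectors can be moved into $C$ by a common translation, so $V$ is a vector lattice.

**The interval.** Define $\iota:R\to C$ by $\iota(x)(t)=tx$, and put $u=\iota(e)$. A ray on $[0,\varepsilon]$ lies below $\varepsilon^{-1}u$, so $(V,u)$ is unital.

The map $\iota$ takes values in $[0,u]$ and preserves scalars and $\ominus$. Since $x^*=e\ominus x$ and $x\oplus y=(x^*\ominus y)^*$, equation (3) shows that $\iota$ is a homomorphism $R\to\Gamma(V,u)$. It is injective because, by (1), $x$ is the $m$-fold sum of $\frac1m x$ for every $m\ge1$.

For surjectivity, let $0\le a\le u$. Choose $m$ so large that $y=a(1/m)$ is defined and $y\le\frac1m e$. Let $x=y\oplus\dots\oplus y$, with $m$ terms. Each successive sum is exact by (2), so
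$$\tfrac1m x=\tfrac1m y\oplus\dots\oplus\tfrac1m y=y.$$
The rays $\iota(x)$ and $a$ agree at $1/m$, hence on $[0,1/m]$. Thus $R\cong\Gamma(V,u)$.

**Morphisms.** Let $(V,u)$ and $(W,w)$ be any unital Riesz spaces, and let $h:\Gamma(V,u)\to\Gamma(W,w)$ be a homomorphism. For $v\ge0$ put
$$H(v)=h(tv)/t,\qquad\text{where }t>0\text{ and }tv\le u.$$
Since $h$ preserves scalars, this is independent of $t$, extends $h$, and is positively homogeneous. Since $h$ preserves exact sums and joins, taking $t$ small shows that $H$ preserves sums and joins of positive vectors.

Therefore $H(v-v')=H(v)-H(v')$ defines a linear map with $H(u)=w$. It preserves all binary joins by translation, and meets by negation. It is the only linear extension of $h$, because $[0,u]$ spans $V$.

So $\Gamma$ is full, faithful and essentially surjective. ∎

**Remark.** The proof in [4] also invokes the assertion that every MV-homomorphism between Riesz MV-algebras preserves scalars [4, Corollary 3.11]. We do not use it, and it fails in general. Take the lexicographically ordered plane with $u=(1,0)$, and an additive map $d:\mathbb R\to\mathbb R$ with $d(1)=0$ and $d(1/\sqrt2)\ne0$. Then $(s,t)\mapsto(s,t+d(s))$ restricts to an MV-automorphism of $[0,u]$ that fixes $u$ but moves $u/\sqrt2$. In Theorem 2, homomorphisms must therefore be understood in the full signature, as above.
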